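\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\ord{\operatorname{ord}}
\def\la{\lambda}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\de{\delta}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[Non-quadraticity of values of $q$-series]
{New bounds and a measure for the non-quadraticity of values of
the $q$-exponential function and related $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_q(z;\la)=\sum_{n\ge0}z^n/\prod_{j=1}^n(q^j-\la)$, where $q=\rho/\sigma$
is rational and $|q|>1$. Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin proved
that for $\la\ne0$ its values at admissible rational points are non-quadratic if
$\log|\rho|/\log|\sigma|>9.4319\dots$\,. We lower this bound to $7.972$, and to
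$5.736$ for the $q$-exponential function. For every rational $\la$ we also make
their theorem quantitative, with an effective measure of power type. For integral
$q$ the non-quadraticity exponent is less than $8.76$ for the Tschakaloff function,
$16.97$ for the $q$-exponential function, and $27.28$ in general.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

Let $|q|>1$. The $q$-exponential function and the Tschakaloff function,
$$
E_q(z)=\prod_{n=1}^\infty\Bigl(1+\frac z{q^n}\Bigr)
\qquad\text{and}\qquad
T_q(z)=\sum_{n=0}^\infty q^{-n(n+1)/2}z^n,
$$
are the members $\la=1$ and $\la=0$ of the family of entire functions
$$
F(z;\la)=F_q(z;\la)=\sum_{n=0}^\infty\frac{z^n}{\prod_{j=1}^n(q^j-\la)}.
$$
This family satisfies
\begin{equation}\label{fe}
F(qz;\la)=(z+\la)F(z;\la)+1-\la,\qquad
F(qz;q\la)=1+\frac{z}{1-\la}F(z;\la).
\end{equation}
We call a pair $(\al,\la)$ \emph{admissible} if $\al\ne0$,
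$\la\notin q^{\ZZ_{>0}}$ and $\al\notin-\la q^{\ZZ_{>0}}$, and we write
$\mu=F_q(\al;\la)$. One expects $\mu$ to be transcendental when $q,\al,\la$ are
algebraic and the pair is admissible. This is known only at special points, where
Nesterenko's theorem \cite{Ne} applies.

For $q=\rho/\sigma\in\QQ$ in lowest terms put $\gamma=\log|\rho|/\log|\sigma|$,
with $\gamma=\infty$ if $q\in\ZZ$. Tschakaloff \cite{Ts}, Bundschuh \cite{Bu} and
Stihl \cite{St} proved the irrationality of $\mu$ for large $\gamma$ by means of
rational approximations; see \cite{KY} for recent measures of this kind.
For integral $q$, Duverney \cite{Du} showed that solutions of certain equations
like \eqref{fe} take values of bounded degree at only finitely many rational points
modulo $q^\ZZ$. B\'ezivin \cite{Be} introduced Hankel determinants into the subject
and obtained the non-quadraticity of every value $T_q(\al)$, $\al\in\QQ^*$, for
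$\gamma>14$. His method was refined by Choulet \cite{Ch}, and then by Krattenthaler,
Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ}, who found cyclotomic factors in the
determinants. According to \cite{KRVZ}, the numbers $\al,\la,\mu$ do not all lie in
a quadratic field if $\gamma>3.2769\dots$ ($\la=0$) or $\gamma>9.4319\dots$
($\la\ne0$). They are not all rational if $\gamma>1.5323\dots$ or
$\gamma>1.8082\dots$, respectively.

For $\la=1$ a larger cyclotomic factor is predicted in \cite[Remark~7]{KRVZ}; it
lowers the two bounds to $6$ and $12/7=1.714\dots$\,. We believe that this step is
contained in Rochev's paper \cite{Ro1}, and we take these two numbers as the ones
to be improved.

Our first two theorems enlarge the range of $q$ for every $\la\ne0$.

\begin{theorem}\label{t1}
Let $q\in\QQ$, $|q|>1$, and let $(\al,\la)$ be admissible, with $\la\ne0$. If
$$
\gamma>\begin{cases}5.736&\text{for $\la\in q^{\ZZ_{\le0}}$},\\
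7.972&\text{otherwise},\end{cases}
$$
then no field of degree at most $2$ over $\QQ$ contains $\al$, $\la$ and $\mu$.
\end{theorem}

\begin{theorem}\label{t2}
In the setting of Theorem~\textup{\ref{t1}}, at least one of $\al,\la,\mu$ is
irrational if
$$
\gamma>\begin{cases}1.704&\text{for $\la\in q^{\ZZ_{\le0}}$},\\
1.778&\text{otherwise}.\end{cases}
$$
\end{theorem}

The question of a quantitative version was left open in \cite[Remark~8]{KRVZ}.
Rochev \cite{Ro1,Ro3} answered it with lower bounds that are smaller than any
fixed power of the height, while his measures of power type in \cite{Ro2} concern
linear forms with rational coefficients. We are not aware of a bound of power type
for quadratic approximations. To state one, put
\begin{equation}\label{B}
B=\frac5{54}-\frac{\operatorname{Im}\operatorname{Li}_2(e^{2\pi\sqrt{-1}/3})}
{\pi^2\sqrt3}=0.05301135\dots,
\end{equation}
and let $H(\xi)$ be the largest modulus of a coefficient of the minimal polynomial
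of $\xi$ over $\ZZ$.

\begin{theorem}\label{t3}
Let $q,\al,\la\in\QQ$, with $|q|>1$ and $(\al,\la)$ admissible, and let
$d\in\{1,2\}$. Suppose that
$$
\theta:=\frac{d}{1-1/\gamma}\cdot\begin{cases}
\frac67\bigl(\frac{11}{24}-B\bigr)&\text{if $\la=0$},\\[1mm]
\frac5{12}&\text{if $\la=1$},\\[1mm]
\frac12-B&\text{otherwise}\end{cases}
$$
is less than $1$. Then for every $\eta>0$ there is an effective constant $H_0$ such
that
$$
|\mu-\xi|>H(\xi)^{-1/(1-\theta^{1/3})-\eta}
$$
for all algebraic $\xi$ of degree at most $d$ with $H(\xi)\ge H_0$.
\end{theorem}

The condition $\theta<1$ covers the whole range of $q$ in \cite{KRVZ}. For
$q\in\ZZ$ and $d=2$ the number $1/(1-\theta^{1/3})$ is less than $8.76$, $16.97$
and $27.28$ in the three cases.

These results fall short of the expected transcendence, and they do not exclude
cubic values. For $\la\ne0$ the latter would require the ratio $G/D$ of
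Section~\ref{s4} to exceed $3$. We reach $2.2868\dots$ in general and
$2.4223\dots$ for $\la=1$.

We follow the method of \cite{Be} and \cite{KRVZ}, but we take the determinant of
order $n$ at a point $(\al q^{m+s},\la q^s)$, with $m$ and $s$ proportional to $n$.
For rational approximations, such an iteration of the functional equation is a
standard device. Section~\ref{s2} describes the construction, and
Section~\ref{s3} estimates the determinants. Their denominators and cyclotomic
factors are treated in Section~\ref{s4}. In Section~\ref{s5} we show that two
consecutive determinants of \cite{KRVZ} never both vanish. The theorems are proved
in Section~\ref{s6}.

\section{A modification of B\'ezivin's construction}\label{s2}

The letters $q,\al,\la,x$ denote either indeterminates or complex numbers. Define
$v_k=v_k(\al,\la,x)$ and $h_k$, for $k\in\ZZ$, by
\begin{equation}\label{rec}
v_0=x-1,\quad v_k=(q^k-\la)v_{k-1}-\al^k,\qquad
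h_0=1,\quad h_k=(q^k-\la)h_{k-1}.
\end{equation}
Negative indices will not be used when $\la\in q^\ZZ$. Increasing $x$ by $c$
increases $v_k$ by $ch_k$, and for $x=\mu$ we have
\begin{equation}\label{tail}
v_k=\sum_{j>k}\frac{\al^j}{\prod_{i=k+1}^j(q^i-\la)}.
\end{equation}
The determinant studied in \cite{KRVZ} is
$V_n(\al,\la,x)=\det_{0\le i,j<n}(v_{i+j})$.

If $x'=(\al+\la)x+1-\la$, then
\begin{equation}\label{contig}
v_k(\al q,\la,x')=\al^{k+1}+(\al+\la)\,v_k(\al,\la,x),
\end{equation}
because the two sides satisfy the same recurrence and agree at $k=0$. By
\eqref{fe}, $x=F(\al;\la)$ gives $x'=F(\al q;\la)$.

For integers $m,s\ge0$ put
$$
c_t=\frac{\al q^t}{\prod_{i=0}^t(\al q^i+\la)},\qquad
w_k=v_k+\sum_{t=0}^{m-1}c_t(\al q^t)^k,\qquad
H_n=\det_{0\le i,j<n}(w_{i+j-s}).
$$
Applying \eqref{contig} $m$ times, we see that $w_k\prod_{i<m}(\al q^i+\la)$ is a
solution of \eqref{rec} with $\al$ replaced by $\al q^m$. Also,
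\begin{equation}\label{shift}
k\mapsto\al^sq^{sk}v_{k-s}\quad\text{solves \eqref{rec} with $(\al,\la)$
replaced by $(\al q^s,\la q^s)$.}
\end{equation}
Consequently
\begin{equation}\label{HV}
H_n=\frac{\al^aq^b}{\prod_{i<m}(\al q^i+\la)^n}\,V_n(\al q^{m+s},\la q^s,x^*)
\end{equation}
for some integers $a,b$. Here $x^*$ does not depend on $n$, and its denominator
involves only $q$, $\al$ and the factors $1-\la q^j$ with $0\le j<s$.

\section{Determinant calculus}\label{s3}

Fix $\ep,\de\in[0,1/4]$, and let $m=\ep n+O(1)$ and $s=\de n+O(1)$ as $n\to\infty$.
We write $y_+=\max\{y,0\}$, $\beta=1-\de$, and
$$
\ell(u)=\min\Bigl\{u,\frac{u+\ep}2\Bigr\},\qquad
I(y)=\int_0^y(1-u)(\beta-u)\,du.
$$
Note that $\int_y^1(2-2u-\de)\,du=(1-y)(\beta-y)$. All our estimates come from the
following lemma.

\begin{lemma}\label{l1}
Let $|\cdot|$ be an absolute value on a field and let $b>1$. Suppose that for
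$-s\le k\le 2n-2-s$ we have $u_k=\sum_{t\in T}a_tX_t^k+R_k$, where $\#T=O(n)$ and
$$
|a_tX_t^k|\le b^{A_t+y_tk+O(n)},\qquad |R_k|\le b^{A_*+y_*k+O(n)}.
$$
Put $k_\nu=2(n-1-\nu)-s$. Let $E_n$ be the maximum of
$\sum_{\nu<n}(A_{t_\nu}+y_{t_\nu}k_\nu)$ over all sequences $t_0,\dots,t_{n-1}$ in
$T\cup\{*\}$ such that $y_{t_0}\ge y_{t_1}\ge\dotsb$ and no element of $T$ is
repeated. Then
$$
\Bigl|\det_{0\le i,j<n}(u_{i+j-s})\Bigr|\le b^{E_n+O(n^2)}.
$$
If all $y_t$ and $y_*$ are $\le0$, every minor of order $r$ is at most
$b^{E_r+O(n^2)}$ in absolute value.
\end{lemma}

\begin{proof}
Expand by linearity in each row. Two rows that come from the same $t\in T$ are
proportional, so we may omit the terms in which an element of $T$ is repeated.
There remain $\exp(O(n\log n))$ products. Each has exponent at most
$\sum_i\bigl(A_{t(i)}+y_{t(i)}(i+\tau(i)-s)\bigr)+O(n^2)$ for some permutation
$\tau$. Now apply the rearrangement inequality to $\sum y_{t(i)}i$ and to
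$\sum y_{t(i)}\tau(i)$. For a minor of order $r$, the row and column indices,
listed increasingly, are at least $0,1,\dots,r-1$. This gives the last claim.
\end{proof}

Let $\la\ne0$. By telescoping, the series $-\sum_{t\ge0}c_t(\al q^t)^k$ satisfies
the recurrence for $v_k$ wherever it converges. It then differs from $v_k$ by
$(x-1+\sum_tc_t)h_k$. With the usual notation $(a;q)_t=\prod_{i<t}(1-aq^i)$,
Euler's identities \cite[Section~1.3]{GR} give
\begin{align*}
h_k&=(-\la)^k(q/\la;q)_\infty\sum_{t\ge0}\frac{(q^{k+1}/\la)^t}{(q;q)_t}
&&\text{($q$-adically, $k\ge0$)},\\
h_k&=\frac{(-\la)^k}{(1/\la;1/q)_\infty}\sum_{t\ge0}
\frac{q^{-\binom t2}(-q^k/\la)^t}{(1/q;1/q)_t}
&&\text{($|q|>1$, $k\in\ZZ$)}.
\end{align*}
In both settings we obtain an expansion
\begin{equation}\label{exp}
w_k=\sum_{t\ge m}a_t(\al q^t)^k+\sum_{t\ge0}a'_t(-\la q^t)^k .
\end{equation}
The purpose of $w_k$ is that the first sum starts at $t=m$. The exponents $t$ that
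occur in \eqref{exp} are $0,1,\dots,m-1,m,m,m+1,m+1,\dots$\,. Counting from
$\nu=0$, the $\nu$-th of them is $n\ell(\nu/n)+O(1)$.

\begin{proposition}\label{p1}
For indeterminate $q,\al,\la,x$ we have $\ord_qH_n\ge B_0n^3+O(n^2)$, where
$B_0=\frac12\bigl(I(\beta)+I(\ep)\bigr)$.
\end{proposition}

\begin{proof}
We work in $\QQ(\al,\la,x)((q))$. There \eqref{exp} holds for $k\ge0$, with
coefficients of non-negative order. Let $K=\lfloor(n-s+m)/2\rfloor$, so that
$K\ge m$. Keep the $2K-m\le n-s$ terms with $t<K$, and define $R_k$ for all $k$ as
the difference between $w_k$ and their sum. Then $\ord_qR_k\ge Kk$. For $k\ge0$
this is clear. For $k<0$ it holds because $\ord_qv_k\ge0$ by \eqref{rec}, and every
other term has order at least $tk\ge Kk$.

Apply Lemma~\ref{l1} with $A_t=A_*=0$, $y_t=-t$ and $y_*=-K$. For $\nu<n-s$ we have
$k_\nu\ge0$ and $-y_{t_\nu}\ge n\ell(\nu/n)+O(1)$. For $\nu\ge n-s$ we have
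$-y_{t_\nu}=K=n\ell(\beta)+O(1)$. Hence the order of $H_n$ is at least
$$
n^3\int_0^1\ell(\min\{u,\beta\})(2-2u-\de)\,du+O(n^2).
$$
Integration by parts turns the integral into
$\int_0^\beta\ell'(u)(1-u)(\beta-u)\,du=B_0$.
\end{proof}

\begin{proposition}\label{p2}
Put $C=\frac23-\de+\frac12\de^2-\frac16\de^3+\frac1{18}(\de-\ep)_+^3$. For
indeterminate $q,\al,\la,x$ we have $\deg_qH_n\le Cn^3+O(n^2)$. For a fixed complex
$q$ with $|q|>1$ we have $|H_n|\le|q|^{Cn^3+O(n^2)}$, uniformly on any torus
$|\al|=r_1$, $|\la|=r_2$, $|x|=1$ with $r_2,\,r_1/r_2\notin|q|^\ZZ$.
\end{proposition}

\begin{proof}
Use the absolute value $2^{\deg_q}$ on $\QQ(\al,\la,x)((1/q))$ for the first claim,
and the usual one for the second. In both cases \eqref{exp} holds for all $k$, with
$|a_t|,|a'_t|\le|q|^{-t^2/2+O(t+1)}$. Cut off both sums at $t=3n$. Then
Lemma~\ref{l1} applies with $b=|q|$, $y_t=t$, $y_*=3n$ and $A=-y^2/2$.

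List the chosen exponents $y$ in increasing order. The $\nu$-th is at least
$n\ell(\nu/n)+O(1)$, and it is paired with $k=2\nu-s$. Since
$yk-y^2/2=k^2/2-(y-k)^2/2$, we get
$$
E_n\le\frac{n^3}2\int_0^1\Bigl((2u-\de)^2-\bigl(\ell(u)-2u+\de\bigr)_+^2\Bigr)du
+O(n^2).
$$
The two terms contribute $\frac23-\de+\frac12\de^2$ and
$-\frac16\de^3+\frac1{18}(\de-\ep)_+^3$ to the coefficient of $n^3$.
\end{proof}

For $x=\mu$ there is a better decomposition. Put
$\pi_t=\prod_{i=1}^t(\al q^{-i}+\la)$. Applying \eqref{contig} backwards $K$ times,
where $0\le K\le n$, gives
\begin{equation}\label{true}
v_k=\sum_{t=1}^K\pi_{t-1}(\al q^{-t})^{k+1}+R_k,\qquad
|R_k|\le|\pi_K|\,|q|^{-Kk+O(n)}.
\end{equation}
Indeed, $R_k/\pi_K$ is the series \eqref{tail} with $\al q^{-K}$ in place of $\al$,
and the factors $|q^i-\la|$ in it are bounded below. We have
$|\pi_t|\le\exp(O(t))$, and $|\pi_t|\le|q|^{-t^2/2+O(t)}$ if $\la=0$.

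\begin{proposition}\label{p3}
Fix complex $q$ and $\la\ne0$ with $|q|>1$ and $\la\notin q^{\ZZ_{>0}}$. If
$\la\in q^\ZZ$, assume that $s=0$. Put $A=I(\beta)-\ep\beta+\frac16\ep^3$. Then for
$x=F(\al;\la)$ we have $|H_n|\le|q|^{-An^3+O(n^2)}$, uniformly on any circle
$|\al|=r_1$ with $r_1/|\la|\notin|q|^\ZZ$.
\end{proposition}

\begin{proof}
Take $K=n-s-m$ in \eqref{true} and add the $m$ terms $c_t(\al q^t)^k$, where
$|c_t|\le|q|^{-t^2/2+O(n)}$. Lemma~\ref{l1} applies with the $n-s$ exponents
$y=m-1,m-2,\dots,-K$, with $y_*=-K$, and with weights $-y_+^2/2$.

For $\nu\ge n-s$ we have $y_{t_\nu}=-K$. For $\nu<n-s$ we have
$y_{t_\nu}\le m-\nu$. In that range the function $y\mapsto yk_\nu-y_+^2/2$ is
non-decreasing for $y\le m-\nu$, because $k_\nu\ge(m-\nu)_+$. Therefore
$$
E_n\le n^3\int_0^1\Bigl((\ep-\min\{u,\beta\})(2-2u-\de)-\tfrac12(\ep-u)_+^2\Bigr)du
+O(n^2),
$$
and the integral equals $-A$.
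\end{proof}

\section{Denominators and cyclotomic factors}\label{s4}

\begin{lemma}\label{l2}
Let
$$
Q_n=\al^{ns}\prod_{j=0}^{s-1}(1-\la q^j)^{s-j}\prod_{j=0}^{m-1}(\al q^j+\la)^{m-j}.
$$
Then $Q_nH_n\in\ZZ[q^{\pm1},\al,\la,x]$. Its degree is at most $n$ in $x$, and
$O(n^2)$ in $\al$ and $\la$.
\end{lemma}

\begin{proof}
The denominator of each entry is a product of a power of $q$, a power of $\al$ with
exponent at most $s$, and distinct factors among the irreducible polynomials
$1-\la q^j$ and $\al q^j+\la$. The factor $1-\la q^j$ occurs only in $w_k$ with
$k<-j$, hence only in the first $s-j$ rows. The factor $\al q^j+\la$ occurs only in
the $m-j$ summands $c_t(\al q^t)^k$ with $t\ge j$. Each of these contributes a
matrix of rank one, so it occurs at most once in a non-zero term of the expansion
by rows. The degree bounds follow from those for the entries.
\end{proof}

The degree of $Q_n$ in $q$ is only $\frac16(\ep^3+\de^3)n^3+O(n^2)$, whereas $A$,
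$B_0$ and $C$ vary linearly with $\ep$ and $\de$. This is why small shifts pay off.

We use the following result of \cite[Proposition~4 and Lemma~3]{KRVZ}, in which
$\Phi_l$ is the $l$-th cyclotomic polynomial. The polynomial
$V_n\in\ZZ[q,\al,\la,x]$ is divisible by
$$
\Psi_n=\prod_{l\ge1}\Phi_l(q)^{e_l(n)},\qquad
e_l(n)=\sum_{i=0}^{n-1}\Bigl(\Bigl\lfloor\frac{i+l}{3l}\Bigr\rfloor
+\Bigl\lfloor\frac i{3l}\Bigr\rfloor\Bigr).
$$
Moreover $\deg\Psi_n=Bn^3+o(n^3)$ and $|\Psi_n(q)|=|q|^{Bn^3+o(n^3)}$ for $|q|>1$,
with $B$ as in \eqref{B}. For $\la=1$ we replace $\Psi_n$ by the factor predicted
in \cite[Remark~7]{KRVZ}. We include a proof for completeness.

\begin{lemma}\label{l3}
For $\la=1$ the determinant $V_n$ is divisible by
$\prod_{i<n}\prod_{1\le j\le i/2}(q^j-1)^2$, a polynomial of degree
$n^3/12+O(n^2)$.
\end{lemma}

\begin{proof}
For $0\le k\le2n$ we have
$$
v_k=xh_k-\al^k\sum_{j=0}^{2n}\al^{-j}\prod_{i=0}^{j-1}(q^{k-i}-1).
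$$
Fix $l$, and let $\mathcal Gu_k=u_k-\al^lu_{k-l}$. The second term above is a
combination of sequences $(\al q^t)^k$ with coefficients in
$\ZZ[q^{\pm1},\al^{\pm1}]$. The operator $\mathcal G^r$ multiplies such a sequence
by $(1-q^{-tl})^r$, which is a multiple of $\Phi_l^r$. If $k\ge2rl$, then
$\mathcal G^rh_k$ is a combination of terms $h_{k'}$ with $k'\ge rl$, and these are
also multiples of $\Phi_l^r$.

Apply $\mathcal G^{\lfloor i/2l\rfloor}$ to row $i$ and
$\mathcal G^{\lfloor j/2l\rfloor}$ to column $j$. This does not change $V_n$, and it
shows that $\Phi_l$ divides $V_n$ at least $2\sum_{i<n}\lfloor i/2l\rfloor$ times.
That is the exponent of $\Phi_l$ in the stated product.
\end{proof}

Put $B'=B$ in general, and $B'=1/12$ when we specialize to $\la=1$ and $s=0$. No
factor of $Q_n$ is cyclotomic, so \eqref{HV} shows that $\Psi_n$ divides $Q_nH_n$.
By Proposition~\ref{p1} we may therefore write
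$$
Q_nH_n=q^{o_n}\Psi_nW_n,\qquad o_n=B_0n^3+O(n^2),\qquad W_n\in\ZZ[q,\al,\la,x].
$$
Define $G=A+C$ and $D=C+\frac16(\ep^3+\de^3)-B_0-B'$. Explicitly,
\begin{equation}\label{GD}
\begin{aligned}
G&=1-\frac{3\de}2+\frac{\de^2}2-(1-\de)\ep+\frac{\ep^3}6+\frac{(\de-\ep)_+^3}{18},\\
D&=\frac12-\frac{3\de}4+\frac{\de^2}2-\frac{\de^3}{12}-\frac{(1-\de)\ep}2
+\frac{(2-\de)\ep^2}4+\frac{(\de-\ep)_+^3}{18}-B'.
\end{aligned}
\end{equation}

\begin{proposition}\label{p4}
The following estimates hold.

\textup{(i)} $\deg_qW_n\le Dn^3+o(n^3)$.

\textup{(ii)} For fixed complex $q,\al,\la$ with $|q|>1$, and all complex $x$,
$$
|W_n|\le|q|^{Dn^3+o(n^3)}\max\{1,|x|\}^n.
$$

\textup{(iii)} If $q$ and $\la$ are as in Proposition~\textup{\ref{p3}}, $\al$ is
any fixed complex number and $x=F(\al;\la)$, then $|W_n|\le|q|^{(D-G)n^3+o(n^3)}$.
\end{proposition}

\begin{proof}
Part (i) follows from Proposition~\ref{p2}. The same proposition bounds the
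polynomial $Q_nH_n$ on a torus. By Cauchy's inequalities and Lemma~\ref{l2}, this
bound extends to any fixed $\al,\la$ and any $x$, at the cost of a factor
$\exp(O(n^2))\max\{1,|x|\}^n$. This gives (ii). For (iii), note that $Q_nH_n$ with
$x=F(\al;\la)$ is an entire function of $\al$. Apply Proposition~\ref{p3} on a
circle that encloses $\al$, and use the maximum principle.
\end{proof}

\section{Non-vanishing}\label{s5}

Kronecker's criterion, which is used in \cite{KRVZ}, does not suffice when the
shifts vary with $n$. Rochev \cite[Lemma~4.3]{Ro1} finds a non-zero determinant in
every range $n_0\le n\le c_1n_0+c_0$. We need bounded gaps, and we get them from
the classical argument that bounds the blocks of a Pad\'e table by means of a
functional equation.

\begin{proposition}\label{p5}
Let $q,\al,\la,x$ be complex numbers with $|q|>1$, $\al\ne0$ and
$\al\notin-\la q^{\ZZ_{>0}}$, and let $U(z)=\sum_{k\ge0}v_kz^k$.

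\textup{(a)} For every $n$, at least one of $V_n$ and $V_{n+1}$ is non-zero.

\textup{(b)} Let $y_k$ be the coefficient of $z^{k+2m}$ in $(\al z;q)_m^2U(z)$.
Among any three consecutive determinants $\Delta_n=\det_{0\le i,j<n}(y_{i+j})$, at
least one is non-zero.
\end{proposition}

\begin{proof}
By \eqref{rec},
\begin{equation}\label{gen}
(1+\la z)U(z)-qzU(qz)=x-\frac1{1-\al z}.
\end{equation}
As observed in \cite[Lemma~4]{KRVZ}, no rational function $R$ that is regular at
$0$ satisfies \eqref{gen}. Indeed, such an $R$ must have a pole. Among its poles in
one class modulo $q^\ZZ$, let $z_0$ be the smallest and $z_1$ the largest. Looking
at $z=z_0/q$ gives $z_0=q/\al$, and looking at $z=z_1$ gives $1+\la z_1=0$. Hence
$\al\in-\la q^{\ZZ_{>0}}$, which is excluded.

Put $\Delta_0=1$ and $Y=\sum_{k\ge0}y_kz^k$. Suppose that $\Delta_N\ne0$ and
$\Delta_{N+1}=\dots=\Delta_{N+g}=0$. There are polynomials $S$ and $P$ with
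$S(0)=1$, $\deg S\le N$, $\deg P<N$ and $SY-P=O(z^{2N})$. If
$SY-P=cz^{2N+j-1}+\dotsb$ with $j\ge1$, then row operations with the coefficients
of $S$ give $\Delta_{N+j}=\pm\Delta_Nc^j$. By induction, $SY-P=O(z^{2N+g})$.

Write $(\al z;q)_m^2U=P_0+z^{2m}Y$ with $\deg P_0<2m$, and put
$$
R=\frac{P_0+z^{2m}P/S}{(\al z;q)_m^2}.
$$
Then $U-R=O(z^{2N+2m+g})$ at $0$, and $R=O(1/z)$ at infinity. Substitute $R$ for
$U$ in \eqref{gen}. The difference of the two sides is a non-zero rational function
that is bounded at infinity and has a zero of order at least $2N+2m+g$ at $0$. Its
denominator divides $S(z)S(qz)(\al z;q)_{m+1}^2$, which has degree at most
$2N+2m+2$. Hence $g\le2$, which proves (b). For $m=0$ the denominator divides
$S(z)S(qz)(1-\al z)$, so $g\le1$. This proves (a).
\end{proof}

\begin{lemma}\label{l4}
Let $|q|>1$ and $\al\la\ne0$, and let $x$ be any complex number. Suppose that
$\la\notin q^\ZZ$, or that $\la=1$ and $s=0$. Suppose also that
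$\al\notin-\la q^\ZZ$ or $\al=-\la$. Then for fixed $m,s$ and $n>m$, the numbers
$W_n,W_{n+1},W_{n+2}$ are not all zero.
\end{lemma}

\begin{proof}
If $\al\notin-\la q^\ZZ$, then $Q_n\ne0$, and the claim follows from \eqref{HV} and
Proposition~\ref{p5}(a).

Let $\al=-\la$. The only factor of $Q_n$ that vanishes is $(\al+\la)^m$. The
determinant $H_n$ has degree at most one in each of $c_0,\dots,c_{m-1}$, and each
of these has a simple pole at $\al=-\la$. So $Q_nH_n$ specializes to a non-zero
multiple of the coefficient of $c_0\dotsm c_{m-1}$ in $H_n$.

To compute this coefficient, let $\mathcal Nu_k=u_{k-1}$, and apply the operator
$(\al\mathcal N;q)_m$ to all rows and columns of index at least $m$. It annihilates
$(\al q^t)^k$ for $t<m$, so the $c_t$ survive only in the upper left block of order
$m$. The required coefficient is therefore
$$
\prod_{t<m}(\al q^t)^{-s}\prod_{t<t'<m}(\al q^{t'}-\al q^t)^2
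\cdot\det_{0\le i,j<n-m}(y_{i+j}),
$$
where $y_k$ is the coefficient of $z^{k+2m}$ in
$(\al z;q)_m^2\sum_{j\ge0}v_{j-s}z^j$. By \eqref{shift}, after replacing $z$ by
$q^sz$ this is a constant multiple of the series in Proposition~\ref{p5}(b) for the
pair $(\al q^s,\la q^s)$. That proposition completes the proof.
\end{proof}

\section{Arithmetic ingredients}\label{s6}

Put $\omega=\log|\rho|/\log|q|=1/(1-1/\gamma)$.

\begin{proof}[Proof of Theorems~\textup{\ref{t1}} and~\textup{\ref{t2}}]
Suppose that $\al,\la,\mu$ lie in a number field of degree $d$. We first reduce to
the situation of Lemma~\ref{l4}.

If $\la\in q^{\ZZ_{\le0}}$, the second equation in \eqref{fe} lets us assume that
$\la=1$. If then $\al\in-q^{\ZZ_{\le0}}$, the number $\mu$ is a non-zero rational
multiple of $\prod_{j\ge1}(1-q^{-j})$. This product is transcendental by \cite{Ne},
so we may assume that $\al\notin-q^\ZZ$. If $\la\notin q^\ZZ$ and
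$\al\in-\la q^{\ZZ_{\le0}}$, the first equation in \eqref{fe} lets us assume that
$\al=-\la$.

Choose the parameters as follows; the values of $G$ and $D$ come from \eqref{GD}.
$$
\begin{array}{c|cc|cc|cc}
&\de&\ep&G&D&G/(G-2D)&G/(G-D)\\ \hline
\la\notin q^\ZZ&\frac16&\frac1{18}&\frac{75341}{104976}&\frac{38510}{104976}-B
&7.9718\dots&1.7770\dots\rule{0pt}{14pt}\\[2mm]
\la=1&0&\frac1{11}&\frac{7261}{7986}&\frac{545}{1452}&5.7353\dots&1.7030\dots
\end{array}
$$
For large $N$ put $m=\lfloor\ep N\rfloor$ and $s=\lfloor\de N\rfloor$. By
Lemma~\ref{l4} there is an $n\in\{N,N+1,N+2\}$ such that $W_n\ne0$ at $x=\mu$. By
Lemma~\ref{l2} and Proposition~\ref{p4}(i), this number becomes an algebraic
integer after multiplication by a positive integer not exceeding
$|\sigma|^{Dn^3}\exp(o(n^3))$. Take its norm. Using Proposition~\ref{p4}(iii) for
the given embedding and Proposition~\ref{p4}(ii) for the other $d-1$, we obtain
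$$
1\le|\sigma|^{dDn^3}\,|q|^{(dD-G)n^3+o(n^3)}.
$$
Hence $G\le d\omega D$. For $d\le2$ this means that $\gamma\le G/(G-dD)$, which
contradicts the hypotheses of the two theorems.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t3}}]
We take $m=s=0$. For $\la\ne0$ we have $G=1$, and $D=\frac12-B'$. For $\la=0$ we use
$\ord_qV_n\ge\frac5{24}n^3+O(n^2)$ from \cite[Proposition~2]{KRVZ}. We define $W_n$
by removing this power of $q$ and the factor $\Psi_n$ from $V_n$, and we put
$G=\frac76$ and $D=\frac{11}{24}-B$. Parts (i) and (ii) of Proposition~\ref{p4}
remain true, because $\deg_qv_k\le k(k+1)/2$ and
$|v_k|\le|q|^{k^2/2+O(k+1)}\max\{1,|x|\}$. In all three cases
$$
\theta=d\omega D/G,\qquad |W_n|=|V_n|\cdot|q|^{(D-2/3)n^3+o(n^3)}.
$$

Put $y=\theta^{1/3}$ and $w=3Gy^2$, and suppose that $|\xi-\mu|\le|q|^{-wn^2}$. The
matrix of $V_n(\al,\la,\xi)$ is $(v_{i+j})+(\xi-\mu)(h_{i+j})$, where $v_k$ is taken
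at $x=\mu$. Expand its determinant into at most $4^n$ products of a minor of order
$r$ of the first matrix and the complementary minor of the second.

Lemma~\ref{l1} and \eqref{true} with $K=n$ bound the first minor. The exponents are
distinct negative integers or equal to $-n$, so the bound is
$|q|^{-r^3/3+O(n^2)}$. For $\la=0$ the weights $\pi_t$ improve it to
$|q|^{-r^3/2+O(n^2)}$. In either case it equals $|q|^{-(G-2/3)r^3+O(n^2)}$.

Since $|h_{i+j}|\le|q|^{i^2+j^2+O(n)}$, the second minor is at most
$|q|^{-w(n-r)n^2+\frac23(n^3-r^3)+O(n^2)}$. The function $Gu^3+w(1-u)$ attains its
minimum on $[0,1]$ at $u=y$, where it equals $w-2G\theta$. Therefore
\begin{equation}\label{small}
|W_n(\xi)|\le|q|^{(D-w+2G\theta)n^3+o(n^3)}.
\end{equation}

Now fix a small $\eta'>0$, and let $H=H(\xi)$ be large. Let $N$ be the least
positive integer with
$$
(1-\eta')\,w(1-y)\,N^2\log|q|\ge\log H.
$$
By Proposition~\ref{p5}(a) there is an $n\in\{N,N+1\}$ with $W_n(\xi)\ne0$. Let
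$\xi_1=\xi,\dots,\xi_{d'}$ be the conjugates of $\xi$, where $d'\le d$, and let $a$
be the leading coefficient of its minimal polynomial. Then $a^n\prod_iW_n(\xi_i)$
is a non-zero rational number with denominator at most
$|\sigma|^{dDn^3}\exp(o(n^3))$. Also $|a|\prod_i\max\{1,|\xi_i|\}\le\sqrt3H$.

If $|\xi-\mu|\le|q|^{-wn^2}$, then \eqref{small} and Proposition~\ref{p4}(ii) give
$$
0\le d\omega D-w+2G\theta+\frac{\log H}{n^2\log|q|}+o(1).
$$
Here $d\omega D-w+2G\theta=3G\theta-w=-w(1-y)$. So the right-hand side is at most
$-\eta'w(1-y)+o(1)$, which is impossible for large $H$. Consequently
$$
|\xi-\mu|>|q|^{-wn^2}=H^{-1/((1-y)(1-\eta'))+o(1)}.
$$
All the error terms are effective and independent of $\xi$. Taking $\eta'$ small
enough completes the proof.
\end{proof}

\end{document}
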